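\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.3in]{geometry}
\usepackage[linktocpage=true, colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\res}{\upharpoonright}
\newcommand{\ZFm}{\mathsf{ZF}^-}

\begin{document}

\title{Strong Kurepa Trees and Diamond Plus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	A Kurepa tree $T$ is strong if its space of cofinal branches maps continuously onto ${}^{\omega_1}2$.
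	We prove that a strong Kurepa tree exists if and only if $\Diamond^+$ holds.
	In $L$ the map can be made exactly $\mu$-to-one for any $1 \le \mu \le 2^{\omega_1}$,
	whereas $\Diamond^+$ alone provides only $\mu = 2^{\omega_1}$.
	We also prove that the statement that Kurepa trees exist and all of them are strong is
	equiconsistent with an inaccessible cardinal.
	These results and their analogues for higher cardinals answer three questions of Krueger.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $\omega_1$-tree is a tree of height $\omega_1$ whose levels are countable.
We give the set $[T]$ of cofinal branches of such a tree the cone topology, which is generated
by the sets $\{ b \in [T] : x \in b \}$ for $x \in T$.
The space ${}^{\omega_1}2$ is topologized in the same way, by initial segments.
The tree $T$ is Kurepa if $|[T]| \ge \omega_2$, and it is \emph{strong} if there is a
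continuous surjection from $[T]$ onto ${}^{\omega_1}2$.
In particular, a strong tree is Kurepa.

Strong Kurepa trees were introduced by Bergfalk, Chodounsk\'{y}, Guzm\'{a}n, and Hru\v{s}\'{a}k in
their study of universal closed sets (see the account in \cite{krueger}).
They found that a weakening of the existence of such a tree follows from Jensen's principle $\Diamond^+$,
but the consistency of the trees themselves remained open until it was established by Krueger \cite{krueger}.
He proved that under \textsf{CH}, for each cardinal $1 \le \mu \le 2^{\omega_1}$ some $\sigma$-closed
$\omega_2$-c.c.\ forcing adds a Kurepa tree $T$ together with a continuous surjection
$F : [T] \to {}^{\omega_1}2$ which is $\mu$-to-one, meaning that every fiber has size exactly $\mu$.
Continuous maps in the opposite direction were studied by L\"{u}cke and Schlicht \cite{LS}.

The main result of this article replaces the consistency statement by a characterization,
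and determines exactly which values of $\mu$ come with it.

\begin{maintheorem*}
	\leavevmode
	\begin{enumerate}
		\item There exists a strong Kurepa tree if and only if $\Diamond^+$ holds.
		In that case there exist a Kurepa tree $T$ and a $2^{\omega_1}$-to-one continuous surjection
		$F : [T] \to {}^{\omega_1}2$.
		\item If $V = L[A]$ for some $A \subseteq \omega_1$, then for every cardinal $1 \le \mu \le 2^{\omega_1}$
		there exist a Kurepa tree $T$ and a $\mu$-to-one continuous surjection $F : [T] \to {}^{\omega_1}2$.
		\item Assume \textsf{CH}. Then there is a $\sigma$-closed $\omega_2$-c.c.\ forcing which preserves
		the value of $2^{\omega_1}$, forces $\Diamond^+$, and forces that for every $\omega_1$-tree $T$,
		every continuous surjection $F : [T] \to {}^{\omega_1}2$ has a fiber of size $2^{\omega_1}$.
	\end{enumerate}
\end{maintheorem*}

Thus the multiplicity in (1) is optimal, and the small fibers in (2) and in Krueger's models
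cannot be obtained from $\Diamond^+$.
Parts (1) and (2) are proved for every successor cardinal $\kappa$ which carries a
$\kappa$-Aronszajn tree, a condition which is necessary.
It follows that in $L$ there is a strong $\lambda^+$-Kurepa tree for every infinite cardinal $\lambda$,
which answers Question 8.10 of \cite{krueger} about singular $\lambda$.
We also show that \textsf{CH} and a Kurepa tree do not suffice for a strong Kurepa tree,
which answers Question 8.5.

The remaining question of \cite{krueger}, Question 8.6, asks whether Kurepa trees can exist and all be strong.
The method used for (3) settles this as well.

\begin{theorem*}
	The following are equiconsistent:
	\begin{enumerate}
		\item there exists an inaccessible cardinal;
		\item \textsf{CH} holds, there exists a Kurepa tree, and every Kurepa tree is strong.
	\end{enumerate}
\end{theorem*}

Strong Kurepa trees have Aronszajn subtrees (\cite[Corollary 2.11]{krueger}).
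So this theorem strengthens the consistency of the statement that Kurepa trees exist and
all have Aronszajn subtrees, which Komj\'{a}th \cite{komjath} obtained from two inaccessible
cardinals and Lamei Ramandi and Todorcevic \cite{LRT} from one.
A related model is due to Giron and Hayut \cite{GH}. In it $\Diamond^+$ holds and every
Kurepa tree acquires a new branch in an extension by a forcing of size $\omega_1$.

\section{A Necessary Condition}

In Sections 2--4, $\lambda$ is an infinite cardinal and $\kappa = \lambda^+$.
A \emph{$\kappa$-tree} has height $\kappa$ and levels of size at most $\lambda$.
It is \emph{$\kappa$-Aronszajn} if it has no cofinal branch, and \emph{strong} if
${}^{\kappa}2$ is a continuous image of $[T]$.
Subtrees are always downwards closed.
We write $T_\alpha$ for level $\alpha$ of $T$, $T \res \alpha$ for the union of the levels below $\alpha$,
and $b \res \alpha$ for the member of a branch $b$ in $T_\alpha$.
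Sets of ordinals are identified with their characteristic functions, and branches of a tree of
sequences with their unions.
We often use Silver's lemma that a $\sigma$-closed forcing adds no cofinal branch
to an $\omega_1$-tree (\cite{silver}).

\begin{definition}
	The principle $\Diamond^+(\kappa)$ states that there are families $\mathcal A_\alpha \subseteq {}^{\alpha}2$
	for $\alpha < \kappa$, each of size at most $\lambda$, such that for every $g \in {}^{\kappa}2$ there is a club
	$C \subseteq \kappa$ with $g \res \alpha, \, C \cap \alpha \in \mathcal A_\alpha$ for all $\alpha \in C$.
	We write $\Diamond^+$ for $\Diamond^+(\omega_1)$.
\end{definition}

The next definition and lemma are a minor variation of \cite[Lemma 2.8]{krueger}.

\begin{definition}
	Let $T$ be a $\kappa$-tree and let $F : [T] \to {}^{\kappa}2$.
	A \emph{code} for $F$ is a function $H : T \to {}^{<\kappa}2$ such that:
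	\begin{enumerate}
		\item $\dom(H(x)) \le \h_T(x)$ for all $x \in T$;
		\item $H(x) \subseteq H(y)$ whenever $x <_T y$;
		\item $F(b) = \bigcup \{ H(x) : x \in b \}$ for all $b \in [T]$.
	\end{enumerate}
\end{definition}

\begin{lemma}
	Every continuous function $F : [T] \to {}^{\kappa}2$ has a code.
\end{lemma}

\begin{proof}
	If $x$ lies on a cofinal branch, let $H(x)$ be the longest sequence of length at most $\h_T(x)$
	which is an initial segment of $F(b)$ for every $b \in [T]$ containing $x$.
	For any other $x$, take the union of the values at those predecessors of $x$ which lie on cofinal branches.
	Then (1) and (2) are clear, and (3) follows from continuity.
\end{proof}

The second conclusion below is due to Krueger, and for $\kappa = \omega_1$ independently to
Bergfalk, Chodounsk\'{y}, Guzm\'{a}n, and Hru\v{s}\'{a}k (see \cite[Corollary 2.11 and Theorem 8.7]{krueger}).
We include a short proof.

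\begin{proposition}\label{necessary}
	If $T$ is a strong $\kappa$-tree, then $\Diamond^+(\kappa)$ holds and $T$ has a $\kappa$-Aronszajn subtree.
\end{proposition}

\begin{proof}
	Let $H$ be a code for a continuous surjection $F : [T] \to {}^{\kappa}2$.
	For $x \in T$ define
	$$
	C_x = \{ \h_T(y) : y <_T x, \ \dom(H(y)) = \h_T(y) \}.
	$$
	Let $\mathcal A_\alpha$ consist of the sets $C_x$ for $x \in T_\alpha$, together with those
	sequences $H(x)$ for $x \in T_\alpha$ which have length $\alpha$.
	Given $g \in {}^{\kappa}2$, choose $b$ with $F(b) = g$.
	The function $\alpha \mapsto \dom(H(b \res \alpha))$ is nondecreasing, unbounded in $\kappa$, and
	at most $\alpha$ at $\alpha$. So its set $C$ of fixed points is a club.
	For $\alpha \in C$ we have $g \res \alpha = H(b \res \alpha)$ and $C \cap \alpha = C_{b \res \alpha}$.
	This proves $\Diamond^+(\kappa)$.

	The subtree $U = \{ x \in T : \dom(H(x)) < \lambda \}$ has no cofinal branch.
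	If $U$ were disjoint from some $T_\alpha$, then the surjectivity of $F$ would give
	${}^{\lambda}2 = \{ H(x) \res \lambda : x \in T_\alpha \}$, although $|T_\alpha| \le \lambda$.
	So $U$ has height $\kappa$.
\end{proof}

Devlin \cite{variations} showed that $\Diamond^+$ is destroyed by adding $\omega_2$ Cohen subsets of $\omega_1$.
This leads to an answer to \cite[Question 8.5]{krueger}, which can also be verified directly.

\begin{corollary}
	It is consistent with \textsf{CH} that Kurepa trees exist and none of them is strong.
\end{corollary}

\begin{proof}
	Over a model of \textsf{CH} with a Kurepa tree, add $\omega_2$ Cohen subsets of $\omega_1$ with countable support.
	This preserves cardinals and \textsf{CH}, so the tree remains Kurepa.
	Consider in the extension an $\omega_1$-tree $T$ with underlying set $\omega_1$ and a code $H$ for a
	continuous function $F : [T] \to {}^{\omega_1}2$.
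	Both $T$ and $H$ lie in a submodel generated by $\omega_1$ of the Cohen sets.
	By Silver's lemma this submodel contains every member of $[T]$, and hence every value of $F$.
	So the remaining Cohen sets are not in the range of $F$.
\end{proof}

\section{The Main Construction}

We now prove the converse of Proposition \ref{necessary}.
As in Jensen's construction of a Kurepa tree from $\Diamond^+$, a branch will record a function together
with a club on which it is guessed.
The difficulty is that a limit of such records may have only boundedly many club points, and then it
determines no function.
We exclude these limits by filling the gaps of the club with nodes of an Aronszajn tree.
This use of an Aronszajn tree is familiar from the proof that ${}^{\omega_1}2$ and ${}^{\omega_1}\omega_1$
are homeomorphic (see \cite{HN} for that theorem).
The following lemma is standard.

\begin{lemma}\label{binary}
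	If there is a $\kappa$-Aronszajn tree, then there is one which is a subtree of ${}^{<\kappa}2$.
\end{lemma}

\begin{proof}
	Let $T$ be $\kappa$-Aronszajn. We may assume that its underlying set is $\kappa$ and that
	$\h_T : \kappa \to \kappa$ is nondecreasing.
	Let $S_\alpha$ consist of the characteristic functions on $\alpha$ of the sets
	$\{ y < \alpha : y <_T t \}$, where $\h_T(t) > \h_T(\alpha)$.
	It suffices to consider $t$ of height $\h_T(\alpha)+1$, so $S = \bigcup_\alpha S_\alpha$ is a $\kappa$-tree.
	A cofinal branch of $S$ would be the characteristic function of a chain meeting every level of $T$.
\end{proof}

Fix a $\kappa$-Aronszajn tree $S \subseteq {}^{<\kappa}2$ and a node $s_\eta \in S_\eta$ for each $\eta < \kappa$.
Let $\mathcal C$ be the set of club subsets of $\kappa$.

\begin{definition}
	Let $g \in {}^{\kappa}2$ and $C \in \mathcal C$, and let $\langle \gamma_\nu : \nu < \kappa \rangle$ be the
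	increasing enumeration of $C$. Define $z = z(g,C) \in {}^{\kappa}4$ as follows:
	\begin{enumerate}
		\item $z(\gamma_\nu) = 2 + g(\nu)$ for all $\nu < \kappa$;
		\item if $[\beta,\beta+\eta)$ is a maximal interval disjoint from $C$, then
		$z(\beta+\xi) = s_\eta(\xi)$ for all $\xi < \eta$.
	\end{enumerate}
	For $x \in {}^{\le \kappa}4$, let $\pi(x) \in {}^{\le \kappa}2$ be obtained by deleting the entries $0$ and $1$
	from $x$ and subtracting $2$ from the others.
\end{definition}

Note that $\pi(z) = g$ and $C = \{ \gamma : z(\gamma) \ge 2 \}$.
If $\gamma = \gamma_\nu$, then $\nu \le \gamma$, and $z \res \gamma$ is computed from
$g \res \nu$, $C \cap \gamma$, and $\langle s_\eta : \eta \le \gamma \rangle$.
The following is immediate from the fact that $C$ is closed.

\begin{lemma}\label{forms}
	Let $z = z(g,C)$ and $\alpha < \kappa$. Then one of the following holds:
	\begin{enumerate}
		\item $z \res \alpha \in S$;
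		\item $\alpha \in C$;
		\item $z \res \alpha = (z \res \gamma)^\frown i^\frown s$ for some $\gamma \in C \cap \alpha$,
		$i \in \{2,3\}$, and $s \in S \res (\alpha+1)$.
	\end{enumerate}
\end{lemma}

\begin{definition}
	Let $Z \subseteq {}^{\kappa}2 \times \mathcal C$.
	\begin{enumerate}
		\item $Z$ is \emph{thin} if for each $\alpha < \kappa$ the set
		$\{ (g \res \alpha, C \cap \alpha) : (g,C) \in Z, \ \alpha \in C \}$ has size at most $\lambda$.
		\item $Z$ is \emph{closed} if it contains every $(g,C) \in {}^{\kappa}2 \times \mathcal C$ such that for each
		$\alpha < \kappa$ there is some $(h,D) \in Z$ with $h \res \alpha = g \res \alpha$ and
		$D \cap \alpha = C \cap \alpha$.
		\item $K_Z$ is the tree $\{ z(g,C) \res \alpha : (g,C) \in Z, \ \alpha < \kappa \}$.
	\end{enumerate}
\end{definition}

\begin{proposition}\label{coding}
	Suppose that $Z$ is nonempty, thin, and closed.
	Then $K_Z$ is a $\kappa$-tree, the map $(g,C) \mapsto z(g,C)$ is a bijection from $Z$ onto $[K_Z]$, and
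	$\pi$ restricts to a continuous function from $[K_Z]$ into ${}^{\kappa}2$.
\end{proposition}

\begin{proof}
	By thinness, for each $\gamma$ there are at most $\lambda$ sequences $z(g,C) \res \gamma$ with
	$(g,C) \in Z$ and $\gamma \in C$. So the levels of $K_Z$ have size at most $\lambda$ by Lemma \ref{forms}.
	The map $z$ is injective because $g$ and $C$ can be read from $z(g,C)$.

	Consider $b \in [K_Z]$, and let $C = \{ \gamma : b(\gamma) \ge 2 \}$.
	Every proper initial segment of $b$ is an initial segment of some $z(h,D)$, so $C$ is closed.
	Suppose that $C$ is bounded, and let $\beta$ be least with $C \subseteq \beta$.
	Then every proper initial segment of $\langle b(\beta+\xi) : \xi < \kappa \rangle$ is an initial segment of
	some $s_\eta$. This produces a cofinal branch of $S$, which is impossible.

	So $C$ is a club, say with increasing enumeration $\langle \gamma_\nu : \nu < \kappa \rangle$, and
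	$g = \pi(b)$ is in ${}^{\kappa}2$.
	Given $\nu < \kappa$, choose $(h,D) \in Z$ such that $z(h,D)$ extends $b \res (\gamma_\nu+1)$.
	Then $h \res \nu = g \res \nu$ and $D \cap (\gamma_\nu+1) = C \cap (\gamma_\nu+1)$, and hence
	$z(g,C) \res \gamma_\nu = b \res \gamma_\nu$.
	As $\nu$ was arbitrary and $Z$ is closed, $(g,C) \in Z$ and $b = z(g,C)$.
	Finally, $\pi(c) \res \nu = g \res \nu$ for every branch $c$ extending $b \res \gamma_\nu$,
	so $\pi$ is continuous at $b$.
\end{proof}

For $\kappa$-trees $T$ and $U$, the product $T \otimes U = \bigcup_\alpha (T_\alpha \times U_\alpha)$
is a $\kappa$-tree whose branch space is $[T] \times [U]$.
So given a continuous $F : [T] \to {}^{\kappa}2$, the map $(b,c) \mapsto F(b)$ is continuous on
$[T \otimes U]$, and its fiber over $g$ is $F^{-1}(g) \times [U]$.

\begin{thm}\label{equivalence}
	For any successor cardinal $\kappa$, the following are equivalent:
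	\begin{enumerate}
		\item $\Diamond^+(\kappa)$ holds and there exists a $\kappa$-Aronszajn tree;
		\item there exists a strong $\kappa$-tree;
		\item there exist a $\kappa$-tree $T$ and a $2^\kappa$-to-one continuous surjection $F : [T] \to {}^{\kappa}2$.
	\end{enumerate}
\end{thm}

\begin{proof}
	Assume (1), as witnessed by $\langle \mathcal A_\alpha : \alpha < \kappa \rangle$, and define
	$$
	Z = \{ (g,C) \in {}^{\kappa}2 \times \mathcal C : g \res \alpha, \, C \cap \alpha \in \mathcal A_\alpha
	\text{ for all } \alpha \in C \}.
	$$
	Then $Z$ is thin and closed, and each $g$ is the first coordinate of a member of $Z$.
	By Proposition \ref{coding}, $\pi$ maps $[K_Z]$ continuously onto ${}^{\kappa}2$, which gives (2).
	If $T$ is strong then $|[T]| = 2^\kappa$, so $T \otimes T$ witnesses (3).
	And (3) implies (1) by Proposition \ref{necessary}.
\end{proof}

Since Aronszajn trees exist on $\omega_1$, part (1) of the Main Theorem follows.

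\section{A Continuous Bijection}

To make $\pi$ injective we must select one club for each $g$, in such a way that the set of selected pairs is closed.
We do this with the Skolem hulls from Solovay's construction of a Kurepa tree in $L[A]$.
The direct limit argument of Lemma \ref{closed} is the one used by Hayut and M\"{u}ller \cite{HM} and by
Po\'{o}r and Shelah \cite{PS} to compute the branches of such trees.
See \cite{constructibility} for condensation and its standard consequences.

In this section $A \subseteq \kappa$ is a set such that $\kappa$ is also the successor of $\lambda$ in $L[A]$.
We do not yet assume that $V = L[A]$.
The theory $\ZFm$ is $\mathsf{ZF}$ without the power set axiom, formulated with collection.

\begin{definition}
	Let $\lambda < \alpha \le \kappa$ and $s \in {}^{\alpha}2 \cap L[A \cap \alpha]$.
	Let $\beta(s)$ be the least $\beta > \alpha$ such that $L_\beta[A \cap \alpha]$ contains $s$ and satisfies $\ZFm$.
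	Define
	$$
	N(s) = (L_{\beta(s)}[A \cap \alpha], \in, A \cap \alpha, s),
	$$
	where the last two entries are constants.
	Let $\Hull_s(\gamma)$ be the set of elements definable in $N(s)$ from ordinals less than $\gamma$, and define
	$$
	C(s) = \{ \gamma : \lambda < \gamma < \alpha, \ \Hull_s(\gamma) \cap \alpha = \gamma \}.
	$$
\end{definition}

The structure $N(s)$ has a definable well-ordering, so the hulls are elementary substructures.
If $g \in {}^{\kappa}2 \cap L[A]$, then $C(g)$ is a club in $\kappa$. Define
$$
Z_A = \{ (g,C(g)) : g \in {}^{\kappa}2 \cap L[A] \}.
$$

\begin{lemma}\label{condensation}
	Let $g \in {}^{\kappa}2 \cap L[A]$ and $\alpha \in C(g)$. Then $g \res \alpha \in L[A \cap \alpha]$, and:
	\begin{enumerate}
		\item $N(g \res \alpha)$ and $N(g)$ satisfy the same formulas with parameters less than $\alpha$,
		and every element of $N(g \res \alpha)$ is definable from such parameters;
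		\item $N(g \res \alpha)$ satisfies that $\alpha = \lambda^+$;
		\item $C(g \res \alpha) = C(g) \cap \alpha$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The transitive collapse of $\Hull_g(\alpha)$ fixes the ordinals below $\alpha$ and sends $\kappa$, $A$, and $g$ to
	$\alpha$, $A \cap \alpha$, and $g \res \alpha$.
	By condensation its range is some $L_\beta[A \cap \alpha]$.
	The minimality of $\beta(g)$ is a first-order property of $N(g)$, so $\beta = \beta(g \res \alpha)$.
	This gives (1) and (2).
	For $\gamma < \alpha$ the collapse maps $\Hull_g(\gamma)$ onto $\Hull_{g \res \alpha}(\gamma)$ and fixes
	each member of $\Hull_g(\gamma) \cap \kappa$, which gives (3).
\end{proof}

\begin{lemma}\label{thin}
	The set $Z_A$ is thin.
\end{lemma}

\begin{proof}
	We work in $L[A]$. Fix $\alpha < \kappa$ and let $Y = \{ g \res \alpha : \alpha \in C(g) \}$, which we may assume is nonempty.
	By Lemma \ref{condensation}(3), it suffices to show that $|Y| \le \lambda$.
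	Recall that by condensation, each bounded subset of $\kappa$ lies in $L[A \cap \gamma]$ for some $\gamma < \kappa$,
	and each bounded subset of $\kappa$ in $L[A \cap \gamma]$ lies in $L_\kappa[A \cap \gamma]$.

	\emph{Case 1:} For some $\gamma < \kappa$, $(\lambda^+)^{L[A \cap \gamma]} = \kappa$.
	The least such $\gamma$ is definable from $\lambda$ in every $N(g)$, being the least $\gamma$ for which
	$L_\kappa[A \cap \gamma]$ contains surjections from $\lambda$ onto all nonzero ordinals below $\kappa$.
	So it is less than $\alpha$.
	Hence for some $\eta < \kappa$, $L_\eta[A \cap \alpha]$ contains a surjection from $\lambda$ onto $\alpha$.
	By Lemma \ref{condensation}(2), $\beta(s) < \eta$ for all $s \in Y$. So $Y \subseteq L_\eta[A \cap \alpha]$.

	\emph{Case 2:} There is no such $\gamma$.
	Choose $\gamma$ with $\alpha \le \gamma < \kappa$ such that $\alpha$ has size $\lambda$ in $L[A \cap \gamma]$. Then
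	$$
	(\alpha^+)^{L[A \cap \alpha]} \le (\lambda^+)^{L[A \cap \gamma]} < \kappa.
	$$
	Since $Y \subseteq L[A \cap \alpha]$ and this model satisfies $2^{|\alpha|} = \alpha^+$, we are done.
\end{proof}

\begin{lemma}\label{closed}
	The set $Z_A$ is closed in $V$.
\end{lemma}

\begin{proof}
	Let $(g,C) \in {}^{\kappa}2 \times \mathcal C$, and suppose that each initial segment of this pair is an initial
	segment of some member of $Z_A$.
	Given $\alpha < \alpha'$ in $C$, choose $(h,C(h)) \in Z_A$ which agrees with $(g,C)$ on $\alpha'+1$.
	By Lemma \ref{condensation} applied to $h$, we have $C(g \res \alpha) = C \cap \alpha$, and there is a unique
	elementary embedding
	$$
	j_{\alpha,\alpha'} : N(g \res \alpha) \to N(g \res \alpha')
	$$
	which is the identity on $\alpha$. It sends $\alpha$ to $\alpha'$.
	By uniqueness these embeddings commute.

	Since $\kappa$ has uncountable cofinality, the direct limit is well-founded.
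	Let $N$ be its transitive collapse, with limit maps $j_\alpha$.
	Then $j_\alpha$ is the identity on $\alpha$ and $j_\alpha(\alpha) = \kappa$, and the two constants of $N$ are
	$A$ and $g$.
	By elementarity, $N$ is the least level of the $L[A]$-hierarchy above $\kappa$ which contains $g$ and satisfies $\ZFm$.
	So $g \in L[A]$ and $N = N(g)$.

	For $\alpha \in C$, the range of $j_\alpha$ is $\Hull_g(\alpha)$ by Lemma \ref{condensation}(1), and it meets $\kappa$ in $\alpha$.
	Thus $\alpha \in C(g)$, and $C(g) \cap \alpha = C(g \res \alpha) = C \cap \alpha$.
	It follows that $C = C(g)$.
\end{proof}

\begin{thm}\label{bijection}
	Suppose that $\kappa$ is a successor cardinal, $V = L[A]$ for some $A \subseteq \kappa$, and there exists a
	$\kappa$-Aronszajn tree.
	Then for every cardinal $1 \le \mu \le 2^\kappa$ there exist a $\kappa$-tree $T$ and a $\mu$-to-one continuous surjection
	$F : [T] \to {}^{\kappa}2$.
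\end{thm}

\begin{proof}
	Let $K = K_{Z_A}$. By Proposition \ref{coding} and Lemmas \ref{thin} and \ref{closed},
	$\pi : [K] \to {}^{\kappa}2$ is a continuous bijection.
	So we may take $T = K \otimes U$, where $U$ is any $\kappa$-tree with exactly $\mu$ cofinal branches.
	For $\mu \le \lambda$, let $U$ be a disjoint union of $\mu$ chains.
	For $\mu = \kappa$, use the binary sequences which take the value $1$ at most once.
	The only other case is $\mu = \kappa^+ = 2^\kappa$, where we use $U = K$.
\end{proof}

The case $\kappa = \omega_1$ is part (2) of the Main Theorem.
Jensen proved that in $L$ there is a $\lambda^+$-Aronszajn tree for every infinite cardinal $\lambda$ (\cite{jensen}),
so we also obtain the following answer to \cite[Question 8.10]{krueger}.

\begin{corollary}
	If $V = L$, then for every infinite cardinal $\lambda$, regular or singular, there exist a $\lambda^+$-Kurepa tree $T$ and a
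	continuous bijection $F : [T] \to {}^{\lambda^+}2$.
\end{corollary}

\section{The Forcing Poset}

We now turn to the independence results.
Our poset is a version of the usual forcing for $\Diamond^+$, which adds a sequence of guesses and then
shoots a suitable club for each function (see \cite{CFM}).
We arrange that every subset of $\omega_1$ is added by a complete suborder of size $\omega_1$.

In Sections 5 and 6 we assume \textsf{CH}, we let $\kappa = \omega_1$, and we fix a cardinal $\theta \ge \omega_2$ with
$\theta^{\omega_1} = \theta$.
The tree $S$ and the nodes $s_\eta$ are as in Section 3 and are chosen in the ground model.

By recursion on $\xi < \theta$ we choose a set $u_\xi \subseteq \xi$ of size at most $\omega_1$.
A set $I \subseteq \theta$ is \emph{saturated} if $u_\xi \subseteq I$ for all $\xi \in I$, and it is \emph{small}
if in addition $|I| \le \omega_1$.
Each $u_\xi$ will be saturated, so every subset of $\theta$ of size at most $\omega_1$ is contained in a small set.
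Some ordinals $\xi$ are declared \emph{free}, and for these $u_\xi = \emptyset$.
For every other $\xi$ we choose a $\p_{u_\xi}$-name $\dot g_\xi$ for a member of ${}^{\omega_1}2$,
where the posets $\p_I$ are defined simultaneously as follows.

\begin{definition}\label{poset}
	For a saturated set $I$, let $\p_I$ consist of the pairs $p = (a_p,c_p)$ satisfying:
	\begin{enumerate}
		\item $a_p$ is a function on $\delta_p+1$ for some $\delta_p < \omega_1$, each $a_p(\alpha)$ is a countable transitive
		model of $\ZFm$ having $S \res (\alpha+1)$ and $\langle s_\eta : \eta \le \alpha \rangle$ as elements,
		and $a_p(\beta) \subseteq a_p(\alpha)$ for $\beta < \alpha$;
		\item $c_p$ is a function on a countable subset of $I$ whose values are closed subsets of $\delta_p+1$;
		\item if $\xi \in \dom(c_p)$ is not free and $\alpha \in c_p(\xi)$, then $p \res u_\xi$ decides
		$\dot g_\xi \res \alpha$ in $\p_{u_\xi}$, and if $\alpha$ is a limit point of $c_p(\xi)$, then
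		the decided value and $c_p(\xi) \cap \alpha$ belong to $a_p(\alpha)$.
	\end{enumerate}
	Here $p \res J$ denotes $(a_p, c_p \res J)$.
	Let $q \le p$ if $a_p \subseteq a_q$, $\dom(c_p) \subseteq \dom(c_q)$, and
	$c_q(\xi) \cap (\delta_p+1) = c_p(\xi)$ for all $\xi \in \dom(c_p)$.
\end{definition}

Clause (3) is read by induction on $\xi$, since its instances below $\xi$ ensure that $p \res u_\xi \in \p_{u_\xi}$.
We verify it in the same way, using the following observation.
Suppose that $r$ satisfies (1) and (2), that $p$ is a condition with $r \le p$ in the sense just defined, and that
$r \res u_\xi$ is a condition.
Then $r \res u_\xi \le p \res u_\xi$, so $r$ satisfies (3) for $\xi$ and all $\alpha \in c_p(\xi)$.
We say that these instances are \emph{inherited} from $p$.
For example, lengthening $a_p$ or adding a new coordinate with value $\emptyset$ yields a condition below $p$.

\begin{lemma}\label{amalgam}
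	Let $I \subseteq J$ be saturated, $p \in \p_J$, and $q \in \p_I$ with $q \le p \res I$. Then
	$$
	q \wedge p = (a_q, \ c_q \cup c_p \res (J \setminus I))
	$$
	is a condition in $\p_J$ below $p$ and $q$.
	Consequently $\p_I$ is a complete suborder of $\p_J$, and $p \mapsto p \res I$ is a projection.
\end{lemma}

\begin{proof}
	Clause (3) is inherited from $q$ for $\xi \in I$, and from $p$ for $\xi \notin I$.
\end{proof}

Consider a decreasing sequence $\langle p_\tau : \tau < \nu \rangle$ in $\p_J$, where $\nu$ is a countable limit ordinal and
$\delta = \sup_\tau \delta_{p_\tau}$ is greater than every $\delta_{p_\tau}$.
For $\xi \in \bigcup_\tau \dom(c_{p_\tau})$, let $c_\xi^*$ be the union of the sets $c_{p_\tau}(\xi)$.
Call $\xi$ \emph{active} if it is not free and $c^*_\xi$ is cofinal in $\delta$.
In that case the conditions $p_\tau \res u_\xi$ together decide $\dot g_\xi \res \delta$, and we write $g^*_\xi$ for the value.

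\begin{lemma}\label{lower}
	In this situation, let $I \subseteq J$ be saturated and let $q \in \p_I$ be below every $p_\tau \res I$.
	Suppose that $c^*_\xi, g^*_\xi \in a_q(\delta)$ for all active $\xi \in J \setminus I$.
	Then the sequence has a lower bound $r \in \p_J$ with $r \res I = q$.
\end{lemma}

\begin{proof}
	Extend $q$ to $r$ by letting $c_r(\xi)$ be the closure of $c^*_\xi$ for each
	$\xi \in \bigcup_\tau \dom(c_{p_\tau}) \setminus I$.
	The closure is $c^*_\xi \cup \{ \delta \}$ if $c^*_\xi$ is cofinal in $\delta$, and otherwise it is $c_{p_\tau}(\xi)$ for all large $\tau$.
	So $r \le p_\tau$ for all $\tau$.
	Every instance of (3) is inherited from $q$ or from some $p_\tau$, except when $\xi \notin I$ is active and $\alpha = \delta$.
	In that case $r \res u_\xi$ forces $\dot g_\xi \res \delta = g^*_\xi$, and the hypothesis applies.
\end{proof}

\begin{lemma}\label{basic}
	Let $I$ be saturated.
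	\begin{enumerate}
		\item $\p_I$ is $\sigma$-closed and $\omega_2$-c.c., and it has size $\omega_1$ if $I$ is small.
		\item For $p \in \p_I$, $\xi \in I$, and $\delta_p < \alpha < \omega_1$, there is $r \le p$ in $\p_I$ with $\alpha \in c_r(\xi)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) Let $\langle p_n : n < \omega \rangle$ be decreasing.
	If $\delta_{p_n}$ is eventually constant, then so are $a_{p_n}$ and each $c_{p_n}(\xi)$, and the eventual values form a lower bound.
	Otherwise, extend $\bigcup_n a_{p_n}$ by a countable transitive model at $\delta$ which is large enough for
	Definition \ref{poset}(1) and contains $c^*_\xi$ and $g^*_\xi$ for all active $\xi$.
	Then apply Lemma \ref{lower} over the empty set of coordinates.

	By \textsf{CH} and the $\Delta$-system lemma, among any $\omega_2$ conditions there are distinct $p$ and $q$ such that
	$a_p = a_q$ and $c_p \cup c_q$ is a function.
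	Then $(a_p, c_p \cup c_q)$ inherits (3) from $p$ and $q$, and extends both.
	The statement about size follows from \textsf{CH}.

	(2) We may assume that $\xi \in \dom(c_p)$.
	Choose $q \le p \res u_\xi$ in $\p_{u_\xi}$ with $\delta_q \ge \alpha$ which, if $\xi$ is not free, decides $\dot g_\xi \res \alpha$.
	Obtain $r$ from $q \wedge p$ by adding $\alpha$ to the set at coordinate $\xi$.
	Then $r \le p$ and $r \res u_\xi = q$, and $\alpha$ is not a limit point of $c_r(\xi)$.
	So the new instance of (3) holds, and the others are inherited from $q$ or $p$.
\end{proof}

There are at most $\theta$ pairs $(I,\dot g)$ such that $I$ is small and $\dot g$ is a nice $\p_I$-name for a subset of $\omega_1$.
Each small set is bounded in $\theta$, because $\mathrm{cf}(\theta) > \omega_1$.
By the usual bookkeeping we arrange that every such pair is $(u_\xi,\dot g_\xi)$ for some $\xi$ which is not free,
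and that there are $\theta$ free ordinals.

Let $G$ be a generic filter on $\p = \p_\theta$, and write $G_I = G \cap \p_I$.
For $\alpha < \omega_1$, let $M_\alpha = a_p(\alpha)$ for any $p \in G$ with $\delta_p \ge \alpha$.
For $\xi < \theta$, let $C_\xi$ be the union of the sets $c_p(\xi)$ for $p \in G$.
By Lemma \ref{basic}(2), $C_\xi$ is a club.

\begin{proposition}\label{guess}
	In $V[G]$:
	\begin{enumerate}
		\item \textsf{CH} holds, $2^{\omega_1} = \theta$, and every subset of $\omega_1$ is in $V[G_I]$ for some small $I$;
		\item the families ${}^{\alpha}2 \cap M_\alpha$ witness $\Diamond^+$;
		\item for any club $E \subseteq \omega_1$ and finitely many finitary relations on $\omega_1$, there is a club $D \subseteq E$
		such that for all $\delta \in D$, $M_\delta$ contains $D \cap \delta$ and the restrictions of these relations to $\delta$.
	\end{enumerate}
\end{proposition}

\begin{proof}
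	By genericity the clubs $C_\xi$ for free $\xi$ are distinct.
	The rest of (1) follows from Lemma \ref{basic}(1) by considering nice names.
	For (2), any $g \in {}^{\omega_1}2$ is the interpretation of some $\dot g_\xi$.
	Let $C$ be the set of limit points of $C_\xi$.
	For $\alpha \in C$, $M_\alpha$ contains $g \res \alpha$ and $C_\xi \cap \alpha$, and therefore also $C \cap \alpha$.
	For (3), code $E$ and the relations into a single subset of $\omega_1$ using G\"{o}del's pairing function, and
	let $C$ be given by (2) for this set.
	Let $D$ consist of the limit ordinals in $C \cap E$ which are closed under the pairing function.
\end{proof}

\begin{lemma}\label{K}
	In $V[G]$ there is an $\omega_1$-tree $K \subseteq {}^{<\omega_1}4$ such that $K_\alpha \subseteq M_\alpha$ for all $\alpha < \omega_1$
	and $\pi$ maps $[K]$ onto ${}^{\omega_1}2$.
\end{lemma}

\begin{proof}
	By Silver's lemma $S$ is Aronszajn in $V[G]$.
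	Let $K = K_Z$, where $Z$ is defined from the families ${}^{\alpha}2 \cap M_\alpha$ as in the proof of Theorem \ref{equivalence}.
	If $(g,C) \in Z$ and $\gamma \in C$, then $z(g,C) \res \gamma$ can be computed in $M_\gamma$.
	The models are increasing and $S \res (\alpha+1) \subseteq M_\alpha$, so $K_\alpha \subseteq M_\alpha$ by Lemma \ref{forms}.
\end{proof}

\section{Trees with New Branches}

Both independence results rest on the following proposition.
The quotients of $\p$ need not be $\sigma$-closed, but they have lower bounds for suitable sequences lying in the models $M_\delta$.
This is enough to copy $K$ into any tree to which they add a branch.

\begin{proposition}\label{dichotomy}
	Let $I$ be small and let $T \in V[G_I]$ be an $\omega_1$-tree.
	If $T$ has a cofinal branch in $V[G] \setminus V[G_I]$, then $T$ is strong in $V[G]$.
\end{proposition}

\begin{proof}
	Fix a small $J \supseteq I$ such that the new branch is in $V[G_J]$.
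	This model is a generic extension of $V[G_I]$ by the quotient
	$$
	\q = \{ p \in \p_J : p \res I \in G_I \}.
	$$
	In $V[G_I]$, fix a $\q$-name $\dot b$ and a condition $p_0 \in \q$ forcing that $\dot b$ is a cofinal branch of $T$
	which is not in $V[G_I]$.
	Enumerate the conditions of $\q$ below $p_0$ as $\langle p_\iota : \iota < \omega_1 \rangle$, and enumerate $J$,
	possibly with repetitions, as $\langle \xi_\zeta : \zeta < \omega_1 \rangle$.

	Since $\dot b$ is forced to be new, each $p_\iota$ has two extensions which force incomparable nodes into $\dot b$,
	and hence it has four such extensions.
	By Lemma \ref{amalgam}, every $p \in \q$ has extensions $r \in \q$ with $\delta_r$ arbitrarily large.
	So for $\iota, \gamma < \omega_1$ and $i < 4$ we can choose $e_i(\iota,\gamma) < \omega_1$ and $t_i(\iota,\gamma) \in T$ such that:
	\begin{itemize}
		\item the nodes $t_i(\iota,\gamma)$ for $i < 4$ are distinct and have the same height, which is at least $\gamma$;
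		\item $r = p_{e_i(\iota,\gamma)}$ extends $p_\iota$, satisfies $\delta_r \ge \gamma$, and forces $t_i(\iota,\gamma) \in \dot b$.
	\end{itemize}
	Define the following relations on $\omega_1$:
	\begin{itemize}
		\item $\iota \preceq \iota'$ if $p_\iota \le p_{\iota'}$;
		\item $R_0(\iota,\zeta,\beta)$ if $\xi_\zeta \in \dom(c_{p_\iota})$ and $\beta \in c_{p_\iota}(\xi_\zeta)$;
		\item $R_1(\iota,\zeta,\beta)$ if $\xi_\zeta$ is not free and $p_\iota \res u_{\xi_\zeta}$ forces $\dot g_{\xi_\zeta}(\beta) = 1$.
	\end{itemize}

	From now on we work in $V[G]$.
	By Proposition \ref{guess}(3), there is a club $D$ of limit ordinals such that every $\delta \in D$ satisfies:
	\begin{enumerate}
		\item[(a)] for $\iota, \gamma < \delta$ and $i < 4$, the ordinals $e_i(\iota,\gamma)$, $\h_T(t_i(\iota,\gamma))$, and $\delta_{p_\iota}$
		are less than $\delta$, and $\dom(c_{p_\iota}) \subseteq \{ \xi_\zeta : \zeta < \delta \}$;
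		\item[(b)] if $\gamma < \delta$ and $Y \in M_\gamma$ is a set of ordinals which has a $\preceq$-lower bound,
		then $Y$ has a $\preceq$-lower bound less than $\delta$;
		\item[(c)] $M_\delta$ contains $D \cap \delta$ and the restrictions to $\delta$ of $\preceq$, $R_0$, $R_1$, and $e_0, \ldots, e_3$.
	\end{enumerate}
	Here (a) and (b) hold on a club because each $M_\gamma$ is countable.
	Let $\langle d_\nu : \nu < \omega_1 \rangle$ be the increasing enumeration of $D$, and let $K$ be as in Lemma \ref{K}.

	We define ordinals $\iota(x)$ for $x \in K$ by recursion.
	Let $\iota(\emptyset) = 0$.
	If $x \in K_\nu$ and $x^\frown i \in K$, let $\iota(x^\frown i) = e_i(\iota(x),d_\nu)$.
	If $x \in K_\nu$ and $\nu$ is a limit ordinal, let $\iota(x)$ be the least ordinal which is a $\preceq$-lower bound of
	$\{ \iota(x \res \tau) : \tau < \nu \}$.

	\textbf{Claim:} For all $\nu < \omega_1$ and $x \in K_\nu$, $\iota(x)$ is defined and is less than $d_{\nu+1}$.

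	\emph{Proof:} We use induction on $\nu$. The successor step follows from (a).
	Let $\nu$ be a limit ordinal and put $\delta = d_\nu$.
	By the inductive hypothesis, $\iota(x \res \tau) < \delta$ for all $\tau < \nu$.
	Therefore the recursion defining $\langle \iota(x \res \tau) : \tau < \nu \rangle$ uses only $x$ and the objects listed in (c).
	As $x \in M_\nu \subseteq M_\delta$, this sequence belongs to $M_\delta$.

	The conditions $r_\tau = p_{\iota(x \res \tau)}$ form a decreasing sequence, which is in $V$ because $\p$ is $\sigma$-closed.
	By (a) and the choice of the functions $e_i$, we have $d_\tau \le \delta_{r_{\tau+1}} < \delta$ for all $\tau < \nu$.
	So we are in the situation of Lemma \ref{lower}.
	If $\xi$ is active, then $\xi = \xi_\zeta$ for some $\zeta < \delta$, and
	\begin{align*}
		c^*_\xi &= \{ \beta < \delta : \exists \tau < \nu \ R_0(\iota(x \res \tau),\zeta,\beta) \}, \\
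		(g^*_\xi)^{-1}(1) &= \{ \beta < \delta : \exists \tau < \nu \ R_1(\iota(x \res \tau),\zeta,\beta) \}.
	\end{align*}
	Hence $c^*_\xi$ and $g^*_\xi$ are in $M_\delta$.

	The conditions $r_\tau \res I$ all lie in $G_I$, and $\p_I$ is $\sigma$-closed, so by genericity they have a lower bound $q \in G_I$.
	Then $a_q(\delta) = M_\delta$.
	Lemma \ref{lower} provides a lower bound $r$ of $\langle r_\tau : \tau < \nu \rangle$ with $r \res I = q$, and so $r \in \q$.
	Thus $\iota(x)$ is defined. By (b) applied with $\gamma = d_\nu$, it is less than $d_{\nu+1}$.
	This proves the claim.

	Let $K'$ be the set of nodes of $K$ of successor length.
	For $y = x^\frown i \in K_{\nu+1}$, define $t_y = t_i(\iota(x),d_\nu)$.
	By the claim and (a),
	$$
	d_\nu \le \h_T(t_y) < d_{\nu+1}.
	$$
	If $y \subsetneq y'$ are in $K'$, then $p_{\iota(y')}$ forces both $t_y$ and $t_{y'}$ into $\dot b$, so $t_y <_T t_{y'}$.
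	If $y$ and $y'$ are incomparable, then they extend distinct immediate successors of some node of $K$, and so
	$t_y$ and $t_{y'}$ are incomparable.
	Consequently, for each $b \in [T]$,
	$$
	x_b = \bigcup \{ y \in K' : t_y \in b \}
	$$
	is a member of ${}^{\le \omega_1}4$.
	Define $F(b) \in {}^{\omega_1}2$ to be $\pi(x_b)$, followed by zeros if this sequence is countable.

	For each $z \in [K]$, the nodes $t_{z \res (\nu+1)}$ generate a cofinal branch $b$ of $T$ with $x_b = z$.
	So $F$ is surjective.
	It remains to check that $F$ is continuous at each $b \in [T]$.
	First suppose that $x_b$ has length $\omega_1$. Then $x_b \in [K]$, so $\pi(x_b)$ has length $\omega_1$.
	For any branch $b'$ containing $t_{x_b \res (\nu+1)}$, $F(b')$ extends $\pi(x_b \res (\nu+1))$, and these sequences have union $F(b)$.
	Next suppose that $x_b$ has length $\nu < \omega_1$, and let $b'$ be a branch containing $b \res d_{\nu+1}$.
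	Then $b$ and $b'$ contain the same nodes $t_y$ with $\dom(y) \le \nu+1$, and neither contains one with $\dom(y) = \nu+1$.
	So $x_{b'} = x_b$, and $F$ is constant on a neighborhood of $b$.
\end{proof}

\section{The Independence Results}

The following theorem, with $\theta = 2^{\omega_1}$, is part (3) of the Main Theorem.

\begin{thm}\label{fiber}
	Assume \textsf{CH}, and let $\theta \ge \omega_2$ satisfy $\theta^{\omega_1} = \theta$.
	Then $\p$ is $\sigma$-closed and $\omega_2$-c.c., and it forces $\Diamond^+$ and $2^{\omega_1} = \theta$.
	It also forces that for every $\omega_1$-tree $T$, every continuous surjection $F : [T] \to {}^{\omega_1}2$ has a fiber
	which is the branch space of a strong Kurepa tree, and hence has size $2^{\omega_1}$.
\end{thm}

\begin{proof}
	By Lemma \ref{basic} and Proposition \ref{guess}, only the last statement needs proof.
	Let $T$ and $F$ be given in $V[G]$, and let $H$ be a code for $F$.
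	We may assume that the underlying set of $T$ is $\omega_1$, so that $T, H \in V[G_I]$ for some small $I$.
	Choose a free $\xi \notin I$ and let $J = I \cup \{ \xi \}$, which is small.

	Let $\mathbb C$ be the poset of pairs $(\delta,c)$ such that $\delta < \omega_1$ and $c \subseteq \delta+1$ is closed, where
	$(\delta',c') \le (\delta,c)$ if $\delta \le \delta'$ and $c' \cap (\delta+1) = c$.
	Since $\xi$ is free and $I$ is saturated, the map $p \mapsto (p \res I, (\delta_p,c_p(\xi)))$ is an isomorphism between dense subsets of
	$\p_J$ and $\p_I \times \mathbb C$.
	The poset $\mathbb C$ is atomless, and it is $\sigma$-closed in $V[G_I]$.
	So the characteristic function $g$ of $C_\xi$ is not in $V[G_I]$, while every cofinal branch of $T$ in $V[G_J]$ is in $V[G_I]$.

	Consider the subtree
	$$
	U = \{ x \in T : H(x) \subseteq g \},
	$$
	which belongs to $V[G_J]$.
	In $V[G]$ we have $[U] = F^{-1}(g) \ne \emptyset$. In particular $U$ is an $\omega_1$-tree.
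	If a cofinal branch $b$ of $U$ were in $V[G_J]$, then $b$ and hence $g = \bigcup H[b]$ would be in $V[G_I]$.
	So the cofinal branches of $U$ lie outside $V[G_J]$, and $U$ is strong by Proposition \ref{dichotomy}.
\end{proof}

We next answer \cite[Question 8.6]{krueger}.
The first paragraph of the proof is Silver's argument \cite{silver}, in the form used by Jin and Shelah \cite{JS}.

\begin{thm}\label{all}
	Suppose that $V = W[G^*]$, where $G^*$ is generic over $W$ for the L\'{e}vy collapse $\mathrm{Col}(\omega_1,<\!\chi)$ of an
	inaccessible cardinal $\chi$. In $V$, let $\theta \ge \omega_2$ satisfy $\theta^{\omega_1} = \theta$.
	Then $\p$ forces that \textsf{CH} holds, $2^{\omega_1} = \theta$, there exists a Kurepa tree, and every Kurepa tree is strong.
\end{thm}

\begin{proof}
	Note that $V$ satisfies \textsf{CH} and $\chi = \omega_2$.
	Let $T \in V[G]$ be a Kurepa tree with underlying set $\omega_1$, and fix a small $I$ with $T \in V[G_I]$.
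	Replace $\p_I$ by an isomorphic poset on $\omega_1$.
	By the $\chi$-c.c.\ of the collapse, this poset and a nice name for $T$ belong to $W' = W[G^* \res \beta]$ for some $\beta < \chi$.
	The poset is $\sigma$-closed in $W'$, so the remainder of the collapse is $\sigma$-closed in $W'[G_I]$.
	By the product lemma and Silver's lemma, every cofinal branch of $T$ in $V[G_I]$ is in $W'[G_I]$, where $\chi$ is inaccessible.
	So $T$ has fewer than $\chi$ cofinal branches in $V[G_I]$.

	As $T$ is Kurepa in $V[G]$, it has a cofinal branch outside $V[G_I]$. By Proposition \ref{dichotomy}, $T$ is strong.
	The other statements follow from Proposition \ref{guess} and Lemma \ref{K}.
\end{proof}

It remains to see that the inaccessible cardinal is needed.
The corresponding result for Aronszajn subtrees is due to Lamei Ramandi and Todorcevic \cite{LRT}, and it implies Theorem \ref{strength} below by
Proposition \ref{necessary}.
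For completeness we derive what we need from Section 4.
The next lemma relativizes Jensen's theorem that in $L$ some Kurepa tree has no Aronszajn subtree (see \cite{sharp}).

\begin{lemma}\label{free}
	If $V = L[A]$ for some $A \subseteq \omega_1$, then there is a Kurepa tree with no Aronszajn subtree.
\end{lemma}

\begin{proof}
	Let $U$ be the tree of proper initial segments of the characteristic functions of the clubs $C(g)$, for $g \in {}^{\omega_1}2$.
	A nonempty set $C(g) \cap \alpha$ has its supremum in $C(g)$, so the levels of $U$ are countable by Lemma \ref{thin}.
	Given $\omega_1$ many clubs, let $g$ be the characteristic function of their diagonal intersection $E$.
	Every member of $C(g)$ is a limit point of $E$, so $E \setminus C(g)$ is unbounded, and $C(g)$ is not one of the given clubs.
	Thus $U$ is Kurepa.

	Suppose that $U$ has an Aronszajn subtree.
	Let $X$ be the set of elements definable without parameters in $(L_{\omega_2}[A],\in,A)$.
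	Then $U \in X$, so $X$ contains an Aronszajn subtree $U'$ of $U$.
	Let $\alpha = X \cap \omega_1$ and let $M = L_\beta[A \cap \alpha]$ be the transitive collapse of $X$.
	By elementarity, $M$ contains no cofinal branch of $U' \res \alpha$.
	Pick a node of $U'_\alpha$, say the characteristic function of $C(g) \cap \alpha$.
	We reach a contradiction by showing that $C(g) \cap \alpha \in M$.

	If $C(g) \cap \alpha$ is bounded in $\alpha$, this follows from $U \res \alpha \subseteq M$.
	Otherwise $\alpha \in C(g)$.
	Every element of $M$ is definable in $M$ from $A \cap \alpha$, so $\alpha$ is countable in any transitive model of $\ZFm$
	having $M$ as an element.
	By Lemma \ref{condensation}(2), $\beta(g \res \alpha) \le \beta$, and hence $g \res \alpha \in M$.
	By elementarity, $M$ satisfies that $N(s)$ exists for every $s \in {}^{\alpha}2$.
	So $M$ contains $N(g \res \alpha)$, and therefore it contains $C(g \res \alpha) = C(g) \cap \alpha$.
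\end{proof}

\begin{thm}\label{strength}
	If every Kurepa tree is strong, then $\omega_2$ is inaccessible in $L$.
\end{thm}

\begin{proof}
	If not, then there is $A \subseteq \omega_1$ such that $L[A]$ computes $\omega_1$ and $\omega_2$ correctly.
	In $L[A]$, obtain $S$ from a special Aronszajn tree by Lemma \ref{binary}, and choose the nodes $s_\eta$.
	Then $S$ is Aronszajn in $V$.
	By Proposition \ref{coding} and Lemmas \ref{thin} and \ref{closed}, $K_{Z_A}$ is a Kurepa tree all of whose cofinal branches are in $L[A]$.

	By assumption this tree is strong. Let $H$ be a code for a witnessing function, and choose $B \subseteq \omega_1$ with $A, H \in L[B]$.
	Then ${}^{\omega_1}2 \subseteq L[B]$.
	So the tree given by Lemma \ref{free} in $L[B]$ is a Kurepa tree without Aronszajn subtrees in $V$ as well.
	By Proposition \ref{necessary} it is not strong, which is a contradiction.
\end{proof}

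Theorems \ref{all} and \ref{strength} give the equiconsistency stated in the introduction.

\section{Remarks and Open Problems}

Krueger's trees are normal binary subtrees of ${}^{<\omega_1}2$, and ours can be put in this form without changing their branch spaces.
Each tree in parts (1) and (2) of the Main Theorem can be represented as a tree of sequences of natural numbers in which every node
lies on a cofinal branch.
Replace each entry $n$ by the $\omega$-sequence whose only $1$ is in position $n$, and close downwards.
Then attach a copy of a normal binary Aronszajn tree at each missing immediate successor.
The levels remain countable and no cofinal branches are added.

For $\kappa > \omega_1$, the Aronszajn tree in Theorems \ref{equivalence} and \ref{bijection} cannot be omitted.
Mitchell's model for the tree property at $\omega_2$ (\cite{mitchell}), when built over $L$, has the form $L[A]$ with $A \subseteq \omega_2$.
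It satisfies $\Diamond^+(\omega_2)$ by Lemma \ref{thin}, but it has no strong $\omega_2$-tree by Proposition \ref{necessary}.

Part (1) of the Main Theorem shows that $\Diamond^+$ holds in all of the models of \cite{krueger}, including those where
$2^{\omega_1}$ is large and the fibers are small.
By Theorem \ref{fiber}, the existence of a $\mu$-to-one continuous surjection for some $\mu < 2^{\omega_1}$ is strictly stronger than $\Diamond^+$.
A continuous bijection yields every multiplicity $\mu \le \omega_1$, by taking products.
We do not know whether the converse holds.

\begin{question}
	Suppose that the branch space of some Kurepa tree maps continuously onto ${}^{\omega_1}2$ with countable fibers.
	Must there exist a Kurepa tree $T$ and a continuous bijection from $[T]$ onto ${}^{\omega_1}2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{CFM} J.~Cummings, M.~Foreman, and M.~Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

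\bibitem{variations} K.~Devlin, \emph{Variations on $\Diamond$}, J. Symbolic Logic \textbf{44} (1979), 51--58.

\bibitem{sharp} K.~Devlin, \emph{The combinatorial principle $\Diamond^\sharp$}, J. Symbolic Logic \textbf{47} (1982), 888--899.

\bibitem{constructibility} K.~Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{GH} I.~Giron and Y.~Hayut, \emph{Sealed Kurepa trees}, arXiv:2401.00572.

\bibitem{HM} Y.~Hayut and S.~M\"{u}ller, \emph{Perfect subtree property for weakly compact cardinals}, arXiv:1910.05159.

\bibitem{HN} H.~Hung and S.~Negrepontis, \emph{Spaces homeomorphic to $(2^\alpha)_\alpha$}, Bull. Amer. Math. Soc. \textbf{79} (1973), 143--146.

\bibitem{jensen} R.~Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{JS} R.~Jin and S.~Shelah, \emph{Can a small forcing create Kurepa trees?}, arXiv:math/9504220.

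\bibitem{komjath} P.~Komj\'{a}th, \emph{Morasses and the L\'{e}vy-collapse}, J. Symbolic Logic \textbf{52} (1987), 111--115.

\bibitem{krueger} J.~Krueger, \emph{A strong Kurepa tree}, arXiv:2507.01133, version of October 15, 2026.

\bibitem{LRT} H.~Lamei Ramandi and S.~Todorcevic, \emph{Can you take Komjath's inaccessible away?}, arXiv:2009.08596.

\bibitem{LS} P.~L\"{u}cke and P.~Schlicht, \emph{Descriptive properties of higher Kurepa trees}, arXiv:2010.11597.

\bibitem{mitchell} W.~Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic \textbf{5} (1972), 21--46.

\bibitem{PS} M.~Po\'{o}r and S.~Shelah, \emph{Characterizing the spectra of cardinalities of branches of Kurepa trees}, arXiv:2003.01272.

\bibitem{silver} J.~Silver, \emph{The independence of Kurepa's conjecture and two-cardinal conjectures in model theory},
Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 383--390.

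\end{thebibliography}

\end{document}
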